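\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof. }}{\hfill$\Box$\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Tight-binding limits of the Gross--Pitaevskii equation\\ with an arbitrary periodic nonlinearity coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lowest band of the one-dimensional Gross--Pitaevskii (GP) equation in a deep periodic potential. For an even potential and an odd nonlinearity coefficient with simple zeros at the wells, Belmonte-Beitia and Pelinovsky obtained a quintic discrete nonlinear Schr\"odinger (DNLS) equation. We prove that \emph{every} fixed nonzero bounded coefficient leads to an onsite cubic--quintic DNLS equation, with no assumption of parity, smoothness or nondegeneracy. We also let the coefficient depend arbitrarily on the depth of the potential, and classify all limiting lattice equations for data below a universal size. Intersite cubic terms can then survive at leading order. However, they force a focusing quintic term, which is bounded from below by a sharp inequality. Consequently, the standard DNLS equation is the only purely cubic tight-binding limit.
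\end{abstract}

\section{Introduction}

The generalized DNLS equation with nonlinear coupling of neighbouring sites,
\begin{align}
i\dot c_n=\frac{\partial}{\partial\bar c_n}\sum_{k\in\Z}\Big[&|c_{k+1}-c_k|^2+\frac{b_0}{2}|c_k|^4
+2\big(\gamma_1|c_k|^2+\gamma_3|c_{k+1}|^2\big)\re(\bar c_kc_{k+1})\nonumber\\
&+\gamma_2\big(2|c_k|^2|c_{k+1}|^2+\re(\bar c_k^2c_{k+1}^2)\big)\Big],\label{gDNLS}
\end{align}
was proposed by Abdullaev {\em et al.} \cite{ABDKK} as a one-band model of the GP equation
\begin{equation}\label{GP}
i\partial_t\Psi=-\partial_x^2\Psi+V(x)\Psi+G(x)|\Psi|^2\Psi,
\end{equation}
where $V$ and $G$ are real and $2\pi$-periodic. A related model is due to Smerzi \& Trombettoni \cite{ST}. The idea in \cite{ABDKK} is that a sign-varying $G$ can cancel the onsite coefficient $b_0$, so that the intersite terms become dominant.

Belmonte-Beitia \& Pelinovsky \cite{BP} objected to this conclusion. They took $V=\epsilon^{-2}V_0$ with a smooth even $V_0$ that has nondegenerate wells, and a smooth odd $G$ with $G'(0)\ne0$. They found that an onsite quintic term dominates the intersite terms as $\epsilon\to0$. They stated an approximation theorem on the tunnelling time scale, referring to the method of \cite{PS} for its proof. Their hypotheses leave out the even coefficients tuned in \cite{ABDKK}, coefficients that are degenerate at the wells, and coefficients that are adjusted as the potential deepens.

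In this paper we treat arbitrary bounded $G$. Our first result (Theorems \ref{th-onsite} and \ref{th-fixed}) is that, for every fixed $G\neq0$ and every continuous $V_0$ with one minimum point per period, the reduced equation is
\begin{equation}\label{CQ}
i\dot c_n=-\Delta c_n+\beta|c_n|^2c_n+\chi|c_n|^4c_n,\qquad \Delta c_n=c_{n+1}-2c_n+c_{n-1},
\end{equation}
with explicit $\beta$ and $\chi<0$. The error is exponentially small for all data with mass and energy of the natural size. The time interval is longer than in \cite{BP} by a factor $1/\epsilon$. We also show that gap solitons of \eqref{GP} converge to ground states of \eqref{CQ} (Theorem \ref{th-soliton}).

Our second result (Theorems \ref{th-bond} and \ref{th-class}) describes all tight-binding limits when $G$ varies with $V$. They are nearest-neighbour Hamiltonian lattices parametrized by a number, a function and a measure, and every such lattice occurs. Intersite cubic terms do appear at leading order for suitable even $V$ and odd $G$, so the conclusion of \cite{BP} does not hold uniformly in $G$. Nevertheless, equation \eqref{gDNLS} with $(\gamma_1,\gamma_2,\gamma_3)\neq0$ is never a limit (Theorem \ref{th-nogo}). All results concern the lowest band. The second group of results requires the scaled data to be smaller than an absolute constant.

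For constant $G$, the cubic DNLS equation was justified by Pelinovsky {\em et al.} \cite{PSM} and Fukuizumi \& Sacchetti \cite{FS} in the stationary case, and by Pelinovsky \& Schneider \cite{PS} and Sacchetti \cite{Sa} in the time-dependent case. For $V=0$, a continuous quintic equation was derived formally by Sakaguchi \& Malomed \cite{SM}.

We do not use Wannier functions. We factor out the periodic ground state and pass to the natural scale of the associated diffusion, as Arnrich {\em et al.} \cite{AMPSV} did for the linear Kramers problem. We then write the nonlinearity coefficient as the derivative of an $L^2$ function, a device known from the theory of singular potentials \cite{SS}. The quintic term is extracted with a corrector used as a test function, in the spirit of Murat \& Tartar \cite{MT}.

The paper is arranged in three further sections. Section 2 contains the reduction to \eqref{CQ}, and Section 3 deals with localized solutions. Section 4 classifies the remaining limits and compares them with \eqref{gDNLS}.

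\section{Reductions to the onsite DNLS equation}

Let $V,G\in L^\infty(\R)$ be real and $2\pi$-periodic. Let $E_0$ be the bottom of the spectrum of $L=-\partial_x^2+V$, and let $\psi_0>0$ be the periodic solution of $L\psi_0=E_0\psi_0$ with $\int_0^{2\pi}\psi_0^2dx=1$. Define
\[
\rho=\psi_0^2,\qquad \mu=\Big(\int_0^{2\pi}\frac{dx}{\rho}\Big)^{-1},\qquad s(x)=\mu\int_0^x\frac{dy}{\rho(y)} .
\]
Then $s(x+2\pi)=s(x)+1$, and $\mu$ will be the tunnelling rate. For an amplitude $A>0$, the substitution
\[
\Psi(x,t)=A\,\psi_0(x)\,v(s(x),T)\,e^{-iE_0t},\qquad T=\mu t,
\]
transforms \eqref{GP} exactly into
\begin{equation}\label{string}
i\,m(s)\,v_T=-v_{ss}+g(s)|v|^2v,\qquad m\,ds=\rho\,dx,\qquad g\,ds=\frac{A^2}{\mu}G\rho^2dx .
\end{equation}
Both $m$ and $g$ are $1$-periodic, and $\int_0^1m\,ds=1$. Equation \eqref{GP} is globally well posed in $H^1(\R)$, with conservation of mass and energy \cite{Caz}. Hence $v\in C(\R,H^1)\cap C^1(\R,H^{-1})$, and
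\[
N(v)=\int_\R m|v|^2ds,\qquad H(v)=\int_\R\Big(|v_s|^2+\frac g2|v|^4\Big)ds
\]
are constant in $T$.

Let $F$ be the function on $(0,2\pi)$ determined by
\[
F'=G\rho^2,\qquad \int_0^{2\pi}\frac{F}{\rho}\,dx=0 .
\]
Define $f(s(x))=A^2F(x)/\mu$, and extend $f$ periodically. Then $f'=g$ on $(0,1)$ and $\int_0^1f\,ds=0$. The coefficients of \eqref{CQ} are
\begin{equation}\label{coef}
\beta=\int_0^1g\,ds=\frac{A^2}{\mu}\int_0^{2\pi}G\rho^2dx,\qquad
\chi=-3q,\quad q=\int_0^1f^2ds=\frac{A^4}{\mu}\int_0^{2\pi}\frac{F^2}{\rho}\,dx .
\end{equation}
With $d(s)=\operatorname{dist}(s,\Z)$, we introduce
\[
\Lambda=|\beta|+q^{1/2},\qquad \kappa=\int_0^1d\,m\,ds,\qquad
\theta=\|f\|_{L^1(0,1)}+\|d^{1/2}f\|_{L^2(0,1)},\qquad \eta=\theta+\kappa^{1/2}.
\]
The number $\Lambda$ is proportional to $A^2$, and the condition $\Lambda\le1$ sets the scale of the amplitude. The number $\kappa$ depends only on $V$. We call $\kappa\to0$ the \emph{tight-binding limit}, since it means that $m\,ds$ tends to the Dirac comb $\delta_\Z$. The number $\theta$ is small when $f$ is also concentrated near $\Z$.

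Below, $H^1$ norms are taken in the variable $s\in\R$, and $C$ denotes constants independent of $V$, $G$ and $A$ unless stated otherwise. Let $I_n=(n-\frac12,n+\frac12)$. Integration by parts on each interval $(n,n+1)$ gives
\begin{equation}\label{parts}
\int_\R g\,u\,ds=\beta\sum_nu(n)-\int_\R f\,u_s\,ds,\qquad u\in W^{1,1}(\R).
\end{equation}
On $I_n$ we have $|u(s)-u(n)|\le d(s)^{1/2}\|u_s\|_{L^2(I_n)}$, and $m\,ds$ is a probability measure. Since $H^1(I_n)$ is an algebra, summation over $n$ yields
\begin{align}
&\Big|\int g\,u_1u_2u_3u_4\,ds\Big|\le C\Lambda\prod_k\|u_k\|_{H^1},\label{quartic}\\
&\Big|\int m\,u_1u_2\,ds-\sum_nu_1(n)u_2(n)\Big|\le C\kappa^{1/2}\|u_1\|_{H^1}\|u_2\|_{H^1},\label{mass}\\
&C^{-1}\|v\|_{H^1}^2\le N(v)+\|v_s\|_{L^2}^2\le C\|v\|_{H^1}^2.\label{equiv}
\end{align}
In the original variables, the middle term of \eqref{equiv} is
\[
A^{-2}\big(\|\Psi\|_{L^2}^2+\mu^{-1}\langle(L-E_0)\Psi,\Psi\rangle\big).
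\]
Thus a bound on $\|v\|_{H^1}$ only says that the mass is $O(A^2)$ and that the linear energy above $E_0$ is $O(A^2\mu)$.

Finally, let $\varphi_n(s)=\max(0,1-|s-n|)$ and $\Pi c=\sum_nc_n\varphi_n$. The functions $w_n(x)=\psi_0(x)\varphi_n(s(x))$ replace the Wannier functions. By \eqref{mass}, they are orthonormal up to an error $O(\kappa^{1/2})$.

\subsection{Reduction to the cubic--quintic DNLS equation}

Fix $M>0$. In this subsection $\Lambda\le1$, constants may depend on $M$, and $v$ solves \eqref{string} with $\varrho:=\|v(0)\|_{H^1}\le M$. We write $a_n(T)=v(n,T)$. The reduction rests on two lemmas.

\begin{lemma}\label{lem-apriori}
There is $\eta_0=\eta_0(M)>0$ such that, if $\eta\le\eta_0$, then $\|v(T)\|_{H^1}\le C\varrho$ for all $T\in\R$.
\end{lemma}

\begin{proof}
Let $K_n=\int_{I_n}|v_s|^2ds$ and $K=\sum K_n$. By \eqref{parts},
\[
H(v)=K+\frac\beta2\sum_n|a_n|^4-2\int f|v|^2\re(\bar vv_s)\,ds
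\ \ge\ \frac K2-\frac12\|a\|_{l^2}^4-2\int f^2|v|^6ds .
\]
On $I_n$ we have $|v|^6\le32(|a_n|^6+d^3K_n^3)$. Therefore
\[
\int f^2|v|^6ds\le32\big(\|a\|_{l^2}^6+\theta^2K^3\big),\qquad \|a\|_{l^2}^2\le2N+2\kappa K .
\]
The conserved quantities satisfy $N+|H|\le C\varrho^2$ by \eqref{quartic}. For $\eta\le1$ it follows that
\[
K(T)\le C_1\big(\varrho^2+\eta^2K(T)^2+\eta^2K(T)^3\big),\qquad C_1=C_1(M)\ge1 .
\]
If $\varrho>0$ and $\eta^2(4C_1^2M^2+8C_1^3M^4)<1$, this inequality excludes $K(T)=2C_1\varrho^2$. Since $K$ is continuous and $K(0)\le\varrho^2$, we have $K<2C_1\varrho^2$ for all $T$. The claim follows from \eqref{equiv}.
\end{proof}

We now write $O(\eta)$ for any sequence whose $l^2$ norm is at most $C\eta\varrho$ for all $T$.

\begin{lemma}\label{lem-normal}
If $\eta\le\eta_0$, there is $Y\in C^1(\R,l^2)$ such that $Y=a+O(\eta)$ and
\[
i\dot Y_n=-\Delta Y_n+\beta|Y_n|^2Y_n-3q|Y_n|^4Y_n+O(\eta).
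\]
\end{lemma}

\begin{proof}
Let $B(s)=\int_0^sf$. This function is periodic, vanishes on $\Z$, and satisfies $|B|\le\theta$. We also have
\[
\int_0^1d^{1/2}m\,ds\le\kappa^{1/2},\qquad \int_0^1d^{1/2}f^2ds\le\theta .
\]
Put $D_n=\|v\|_{H^1(n-1,n+1)}$, so that $\|D\|_{l^2}\le C\varrho$ by Lemma \ref{lem-apriori}. For a fixed polynomial $p$ in $(v,\bar v)$, we have on $(n-1,n+1)$
\begin{equation}\label{local}
\big|\varphi_n\,(p(v)-p(a_n))\big|\le Cd^{1/2}D_n,\qquad |\varphi_n-\mathbf 1_{I_n}|\le d .
\end{equation}
The first bound follows from H\"older continuity on $I_n$, and from $\varphi_n=d$ outside $I_n$. Define
\[
y_n=\int m\,v\,\varphi_n\,ds,\qquad z_n=\int m\,v\,B\varphi_n\,ds,\qquad J_n=\int f\,\varphi_n\,v_s\,ds .
\]
Then $y=a+O(\eta)$, $z=O(\eta)$ and $\|J\|_{l^2}\le C\varrho$.

For a real, compactly supported $\xi\in H^1$, equations \eqref{string} and \eqref{parts} give
\[
i\frac{d}{dT}\int m\,v\,\xi\,ds=\int v_s\xi_s\,ds+\beta\sum_k|a_k|^2a_k\,\xi(k)-\int f\,(|v|^2v\,\xi)_s\,ds .
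\]
First take $\xi=\varphi_n$. The term $\int f|v|^2v\varphi_n'\,ds$ is bounded by $C\theta D_n$. In the remaining term, \eqref{local} allows us to replace $|v|^2$ and $v^2$ by $|a_n|^2$ and $a_n^2$, with an error at most $CD_n\|d^{1/2}f\|_{L^2(0,1)}$. Thus
\begin{equation}\label{eq-y}
i\dot y_n=-\Delta a_n+\beta|a_n|^2a_n-2|a_n|^2J_n-a_n^2\bar J_n+O(\eta).
\end{equation}
Next take $\xi=B\varphi_n$, which vanishes on $\Z$. Every term in which $B$ is not differentiated is bounded by $C\theta D_n$. Using \eqref{local} again, we obtain
\begin{equation}\label{eq-z}
i\dot z_n=J_n-\int f^2\varphi_n|v|^2v\,ds+O(\eta)=J_n-q|a_n|^2a_n+O(\eta).
\end{equation}
In particular, $\|\dot y\|_{l^2}+\|\dot z\|_{l^2}\le C\varrho$. We eliminate $J_n$ between \eqref{eq-y} and \eqref{eq-z}, and replace $a$ by $y$:
\[
i\big(\dot y_n+2|y_n|^2\dot z_n-y_n^2\dot{\bar z}_n\big)=-\Delta y_n+\beta|y_n|^2y_n-3q|y_n|^4y_n+O(\eta).
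\]
Since $z=O(\eta)$ and $\dot y$ is bounded, the sequence $Y_n=y_n+2|y_n|^2z_n-y_n^2\bar z_n$ has the required properties.
\end{proof}

\begin{theorem}\label{th-onsite}
For every $M>0$ there are $\eta_0,C>0$ with the following property. Let $V,G,A$ satisfy $\Lambda\le1$ and $\eta\le\eta_0$, and let $\varrho=\|v(0)\|_{H^1}\le M$. Let $c$ solve \eqref{CQ} with coefficients \eqref{coef} and data $c_n(0)=v(n,0)$. Then, for all $T=\mu t\in\R$,
\[
\big\|v(T)|_\Z-c(T)\big\|_{l^2}
+\frac1A\Big\|\Psi(t)e^{iE_0t}-A\sum_nc_n(T)w_n\Big\|_{L^2(\R)}\le C\eta\varrho\,e^{C|T|}.
\]
\end{theorem}

\begin{proof}
Equation \eqref{CQ} conserves the $l^2$ norm, and its vector field is Lipschitz on bounded subsets of $l^2$. Lemma \ref{lem-normal} and Gronwall's inequality bound the first term. The square of the second term equals
\[
\int m|v-\Pi c|^2ds\le2\|a-c\|_{l^2}^2+2\kappa\|(v-\Pi c)_s\|_{L^2}^2,
\]
and the last norm is at most $C\varrho$ by Lemma \ref{lem-apriori}.
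\end{proof}

\subsection{Reduction for a fixed nonlinearity coefficient}

We now show that $\eta$ is always exponentially small when $G$ is fixed. Assume that
\begin{equation}\label{deep}
V=\epsilon^{-2}V_0,\qquad V_0\in C(\R)\ \text{is $2\pi$-periodic},\qquad V_0(0)=0,\qquad V_0>0\ \text{on }(0,2\pi),
\end{equation}
and that $G\in L^\infty$ is nonzero and independent of $\epsilon$. Constants in this subsection may depend on $V_0$ and $G$. The Agmon distance to the wells is the periodic function
\[
S(x)=\min\Big(\int_0^x\sqrt{V_0}\,dy,\ \int_x^{2\pi}\sqrt{V_0}\,dy\Big),\qquad x\in[0,2\pi].
\]
It increases up to a single point $x_*$ and then decreases. Put $S_*=S(x_*)$ and $S_G=\min_{\operatorname{supp}G}S$. The essential support of $G$ has positive measure, so $S_G<S_*$.

The next estimate is classical for smooth potentials \cite{Hel}. We include a proof for continuous ones.

\begin{lemma}\label{lem-agmon}
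As $\epsilon\to0$, we have $|\rho'/\rho|\le C/\epsilon$ and $\rho=\exp(-(2S+o(1))/\epsilon)$ uniformly in $x$.
\end{lemma}

\begin{proof}
The periodic $C^2$ function $\phi_\epsilon=-\epsilon\log\psi_0$ satisfies
\begin{equation}\label{riccati}
\epsilon\phi_\epsilon''=(\phi_\epsilon')^2-V_0+\epsilon^2E_0 .
\end{equation}
Trial functions supported near $0$ show that $0\le\epsilon^2E_0\to0$. At an extremum of $\phi_\epsilon'$, equation \eqref{riccati} gives $(\phi_\epsilon')^2\le\max V_0$, which proves the first claim. The normalization of $\psi_0$ then implies $\min\phi_\epsilon\to0$.

Let $\phi$ be a uniform limit of a subsequence of $\phi_\epsilon$. Testing \eqref{riccati} with nonnegative functions and using weak lower semicontinuity, we get $(\phi')^2\le V_0$ a.e. Hence $\phi\le\phi(0)+S$.

For $\tau>0$, mollifying a multiple of $S$ with factor slightly below one gives a smooth periodic $\tilde S$ with $|\tilde S-S|\le\tau$ and $(\tilde S')^2<V_0$ on $[\tau,2\pi-\tau]$. At a minimum point of $\phi_\epsilon-\tilde S$, equation \eqref{riccati} yields
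\[
V_0-(\tilde S')^2\le\epsilon^2E_0-\epsilon\tilde S''=o(1).
\]
For small $\epsilon$, this point therefore lies within $\tau$ of $2\pi\Z$. Letting $\epsilon\to0$ and then $\tau\to0$, we find $\phi-S\ge\phi(0)$. Since $\min\phi=0$, we conclude that $\phi=S$.
\end{proof}

\begin{lemma}\label{lem-eta}
Choose $A$ so that $\Lambda=1$. Then
\[
\mu=e^{-(2S_*+o(1))/\epsilon},\qquad \|F\|_{L^2(ds)}=e^{-(S_*+3S_G+o(1))/\epsilon},\qquad \eta\le e^{-(S_*-S_G+o(1))/\epsilon},
\]
where norms with respect to $ds$ are taken over one period.
\end{lemma}

\begin{proof}
Write $X\preceq Y$ if $X\le e^{o(1)/\epsilon}Y$ uniformly in $x$. Lemma \ref{lem-agmon} gives the formula for $\mu$. Together with the monotonicity of $S$ on either side of $x_*$, it also gives
\[
\frac{ds}{dx}\preceq e^{-2(S_*-S)/\epsilon},\qquad d(s(x))\preceq e^{-2(S_*-S)/\epsilon}.
\]
Hence $\kappa=\int_0^{2\pi}d(s(x))\rho\,dx\preceq e^{-2S_*/\epsilon}$.

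Let $F_0(x)=\int_{x_*}^xG\rho^2dy$, so that $F=F_0-\int_0^1F_0\,ds$. At points of $\operatorname{supp}G$ between $x$ and $x_*$, we have $S\ge\max(S(x),S_G)$. Thus $|F_0|\preceq e^{-4\max(S,S_G)/\epsilon}$. In each of the following integrals the resulting exponent is largest at $S=S_G$, and we obtain
\[
\|F_0\|_{L^1(ds)}+\|d^{1/2}F_0\|_{L^2(ds)}\preceq e^{-2(S_*+S_G)/\epsilon},\qquad
\|F_0\|_{L^2(ds)}\preceq e^{-(S_*+3S_G)/\epsilon}.
\]
The same bounds hold for $F$.

For the lower bound, fix $\tau>0$. Choose a smooth $\zeta$ with compact support in $\{x\in(0,2\pi):S(x)<S_G+\tau\}$ such that $\int G\zeta\,dx\ne0$. With $\xi=\zeta/\rho^2$, Lemma \ref{lem-agmon} gives
\[
\Big|\int G\zeta\,dx\Big|=\Big|\int F\xi_x\,dx\Big|
\le\|F\|_{L^2(ds)}\Big(\frac1\mu\int\rho\,\xi_x^2\,dx\Big)^{1/2}
\preceq\|F\|_{L^2(ds)}\,e^{(S_*+3S_G+3\tau)/\epsilon}.
\]
Since $\tau$ is arbitrary, the formula for $\|F\|_{L^2(ds)}$ follows. Finally, $\Lambda=1$ implies $A^2/\mu\le\|F\|_{L^2(ds)}^{-1}$, so $\theta\preceq e^{-(S_*-S_G)/\epsilon}$.
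\end{proof}

\begin{theorem}\label{th-fixed}
Let $V$ satisfy \eqref{deep}, let $G\ne0$ be any bounded periodic function, and choose $A$ so that $\Lambda=1$. For every $M>0$ and $\tau\in(0,S_*-S_G)$ there are $\epsilon_0,T_0>0$ such that, for $\epsilon<\epsilon_0$, every solution of \eqref{GP} with $\|v(0)\|_{H^1}\le M$ satisfies
\[
\Big\|\Psi(t)e^{iE_0t}-A\sum_nc_n(\mu t)w_n\Big\|_{L^2(\R)}\le A\,e^{-(S_*-S_G-\tau)/\epsilon},\qquad |t|\le\frac{T_0}{\epsilon\mu}.
\]
Here $c$ is the solution of \eqref{CQ} from Theorem \ref{th-onsite}, and $|\beta|+|\chi/3|^{1/2}=1$. If $\int_0^{2\pi}G\rho^2dx=0$, in particular if $V$ is even and $G$ is odd, then
\[
\beta=0,\qquad\chi=-3,\qquad A=e^{(3S_G-S_*+o(1))/(2\epsilon)} .
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{th-onsite} and Lemma \ref{lem-eta} with $T_0=\tau/(2C)$. If $\beta=0$, then $A^2=\mu/\|F\|_{L^2(ds)}$.
\end{proof}

The setting of \cite{BP} has $S_G=0$. There $A=\mu^{1/4+o(1)}$, and the relative error on bounded intervals of $T$ is at most $\mu^{1/2+o(1)}$, which agrees with \cite{BP} up to subexponential factors. If $\beta=0$ and $S_G>S_*/3$, the quintic DNLS equation describes solutions of exponentially \emph{large} amplitude.

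\begin{remark}
The unscaled quintic coefficient is $-3\int_0^{2\pi}F^2\rho^{-1}dx$. In the harmonic approximation of \cite{BP}, where $\rho=(\pi\epsilon)^{-1/2}e^{-x^2/\epsilon}$ and $G=G'(0)x$, we get $F=-\frac\epsilon4G'(0)\rho^2$, and the coefficient equals $-\sqrt3\,\epsilon\,G'(0)^2/(16\pi)$. This is three times the value obtained from the arXiv version of \cite{BP}. The corrector used there, a multiple of $xe^{-3x^2/(2\epsilon)}$, leaves a residual proportional to $x^3e^{-3x^2/(2\epsilon)}$ of the same order as the source term.
\end{remark}

\section{Localized solutions of the reduced equation}

Real standing waves $\Psi=\Phi(x)e^{-i(E_0+\mu\Omega)t}$, with $\Phi=A\psi_0v$, correspond to solutions of
\begin{equation}\label{stat}
-v_{ss}+gv^3=\Omega mv .
\end{equation}
The semi-infinite gap is $\Omega<0$. The lattice counterpart of \eqref{stat} is
\begin{equation}\label{statCQ}
-\Delta c_n+\beta c_n^3-3qc_n^5=\Omega c_n .
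\end{equation}
A \emph{ground state} of \eqref{statCQ} is a nonzero real $l^2$ solution that has the least action
\[
\sum_n\Big((c_{n+1}-c_n)^2-\Omega c_n^2+\frac\beta2c_n^4-qc_n^6\Big)
\]
among all such solutions. The following result gives no rate of convergence, but it needs no nondegeneracy of the ground state. It applies, in particular, to every even $V$ satisfying \eqref{deep} and every fixed odd $G\neq0$.

\begin{theorem}\label{th-soliton}
Let $(V_j,G_j,A_j)$ satisfy $\Lambda_j\le1$, $\eta_j\to0$ and $(\beta_j,q_j)\to(\beta,q)$, where $q>0$ or $\beta<0$. Fix $\Omega<0$. For large $j$, equation \eqref{stat} has a positive solution $v_j$, bounded in $H^1$ uniformly in $j$. After integer translations, a subsequence of $v_j|_\Z$ converges in $l^2$ to a ground state $c$ of \eqref{statCQ}, and $\|\Phi_j-A_j\sum c_nw_n\|_{L^2}=o(A_j)$.
\end{theorem}

\begin{proof}
For real $v\in H^1$ and real $(c,e)\in l^2\times l^2$, put
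\begin{align*}
\|v\|_j^2&=\int(v_s^2-\Omega m_jv^2)\,ds,& Q_j(v)&=-\int g_jv^4ds,\\
\|(c,e)\|^2&=\sum_n\big((c_{n+1}-c_n)^2-\Omega c_n^2+e_n^2\big),& Q(c,e)&=\sum_n\big(4\sqrt q\,c_n^3e_n-\beta c_n^4\big).
\end{align*}
Let $\lambda_j$ and $\lambda$ be the suprema of $Q_j$ and $Q$ on the unit spheres. Our assumption gives $\lambda>0$.

In either problem, if the supremum is positive, maximizing sequences are precompact up to integer translations. Indeed, such a sequence cannot tend to zero in the supremum norm. After translations, a subsequence therefore has a weak limit of squared norm $t\in(0,1]$. The Brezis--Lieb splitting \cite{BL} of the quartic form gives $1\le t^2+(1-t)^2$, so $t=1$.

Let $\|v\|_j=1$. Write $a=v|_\Z$ and $v=\Pi a+z$, and set $e_n=q_j^{-1/2}\int_{I_n}f_jz_s\,ds$, with $e=0$ if $q_j=0$. Then
\[
\|v_s\|_{L^2}^2=\sum(a_{n+1}-a_n)^2+\|z_s\|_{L^2}^2,\qquad \|e\|_{l^2}\le\|z_s\|_{L^2}.
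\]
By \eqref{mass}, $\|(a,e)\|\le1+o(1)$. By \eqref{parts}, $Q_j(v)=-\beta_j\sum a_n^4+4\int f_jv^3v_s\,ds$. Replacing $v^3$ by $a_n^3$ on $I_n$, and $v_s$ by $z_s$, costs $O(\theta_j)$. Hence
\begin{equation}\label{QQ}
Q_j(v)=Q(a,e)+o(1)
\end{equation}
uniformly in $v$, and $\limsup\lambda_j\le\lambda$.

Conversely, let $(c,e)$ have finite support, with $e=0$ if $q=0$. Take $v=\Pi c+z$ with $z=q_j^{-1/2}B_j\Pi e$ and $B_j=\int_0^sf_j$, where $z=0$ if $q=0$. Then $z_s=q_j^{-1/2}f_j\Pi e+o(1)$ in $L^2$. It follows that $\|v\|_j\to\|(c,e)\|$ and $Q_j(v)\to Q(c,e)$. Thus $\lambda_j\to\lambda$.

For large $j$, the supremum $\lambda_j$ is therefore attained at a nonnegative function. Multiplied by $\lambda_j^{-1/2}$, this function is a solution $v_j$ of \eqref{stat}, and it is positive by uniqueness for ordinary differential equations. By \eqref{QQ}, the pairs $(a,e)$ of the maximizers form, after normalization, a maximizing sequence for $\lambda$. So a translated subsequence of the rescaled pairs converges to a critical point $(c,e)$ of $\|\cdot\|^2-\frac12Q$ with squared norm $1/\lambda$.

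Critical points of this functional are exactly the pairs $(c,\sqrt q\,c^3)$ where $c$ solves \eqref{statCQ}. At a nonzero critical point we have $\|(c,e)\|^2=Q(c,e)\ge1/\lambda$, and the action equals $\frac12\|(c,e)\|^2$. Hence the limit is a ground state. The $L^2$ bound follows as in Theorem \ref{th-onsite}.
\end{proof}

\section{Reductions to lattices with intersite terms}

We now drop the assumption that $\theta$ is small. Call a triple $(\beta,f,\sigma)$ \emph{admissible} if $\beta\in\R$, $f\in L^2(0,1)$ is real with zero mean, and $\sigma$ is a measure on $[0,1]$ with
\[
\sigma\ge f^2ds,\qquad |\beta|+\sigma([0,1])^{1/2}\le1 .
\]
To such a triple we associate the functional
\[
h(w)=\int_0^1\big|w'-f|w|^2w\big|^2ds-\int_{[0,1]}|w|^6d\sigma,\qquad w\in H^1(0,1).
\]
Each equation \eqref{string} with $\Lambda\le1$ defines the admissible triple $(\beta,f,f^2ds)$. For this triple, \eqref{parts} and completion of the square give
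\begin{equation}\label{square}
H(v)=\sum_n\Big(h(v(n+\cdot))+\frac\beta2|v(n)|^4\Big).
\end{equation}

\begin{lemma}\label{lem-cell}
There are absolute constants $r_0,r_1>0$ such that, for every admissible triple and $|a|,|b|\le r_0$, the functional $h$ has a unique minimizer $w_{a,b}$ on the set
\[
\{w:\ w(0)=a,\ w(1)=b,\ \|w\|_{H^1(0,1)}\le r_1\}.
\]
It is an interior critical point. It depends smoothly on $(a,b)$, with derivatives of each order bounded independently of the triple. Moreover, $w_{a,b}=\ell+O(|a|^3+|b|^3)$ in $H^1(0,1)$, where $\ell=(1-s)a+sb$.
\end{lemma}

\begin{proof}
For $w=\ell+z$ with $z\in H_0^1(0,1)$, we have $h(w)=|b-a|^2+\|z'\|_{L^2}^2+p(\ell+z)$, where
\[
p(w)=-2\int f|w|^2\re(\bar ww')\,ds-\int|w|^6\,(d\sigma-f^2ds).
\]
This is a sum of forms of degrees four and six on $H^1(0,1)$, whose norms are bounded by an absolute constant. Hence $h$ is strictly convex in $z$ on the stated set if $r_1$ is small. For $r_0$ much smaller than $r_1$, the implicit function theorem gives a critical point with the stated properties, and by convexity it is the minimizer.
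\end{proof}

Put $W(a,b)=h(w_{a,b})$. The lattice equation of the triple is
\begin{equation}\label{bond}
i\dot c_n=\frac{\partial\mathcal H}{\partial\bar c_n},\qquad \mathcal H(c)=\sum_n\Big(W(c_n,c_{n+1})+\frac\beta2|c_n|^4\Big).
\end{equation}
It is invariant under phase rotations, so it conserves $\|c\|_{l^2}$, and solutions with $\|c(0)\|_{l^2}<r_0$ are global. Define $U(c)\in H^1(\R)$ by $U(c)(n+s)=w_{c_n,c_{n+1}}(s)$ for $s\in[0,1]$. The next theorem has constants that are uniform over all potentials and all nonlinearity coefficients.

\begin{theorem}\label{th-bond}
There are absolute constants $r,C>0$ with the following property. Let $V,G,A$ satisfy $\Lambda\le1$, let $v$ solve \eqref{string}, and let $c$ solve \eqref{bond} for the triple $(\beta,f,f^2ds)$. If $\|v(0)\|_{H^1}\le r$ and $\|c(0)\|_{l^2}\le r$, then
\[
\|v(T)-U(c(T))\|_{H^1}\le Ce^{C|T|}\big(\kappa^{1/2}+\|v(0)-U(c(0))\|_{H^1}\big),\qquad T\in\R .
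\]
\end{theorem}

\begin{proof}
We use a modulated energy. Write $(u_1,u_2)=\re\int u_1\bar u_2\,ds$ and $\mathcal N(v)=g|v|^2v$. By \eqref{quartic}, $\mathcal N$ is a cubic map from $H^1$ to $H^{-1}$ whose norm is bounded by an absolute constant. Conservation of $H+N$, the bounds \eqref{quartic} and \eqref{equiv}, and continuity in $T$ give $\|v(T)\|_{H^1}\le Cr$ if $r$ is small.

Let $u=U(c(T))$. By Lemma \ref{lem-cell}, the $H^1$ norms of $u$, $u_T$ and $u_{TT}$ are at most $Cr$. By \eqref{square}, $H(u)=\mathcal H(c)$, which is constant in $T$. The derivative $H'(u)$ annihilates every function that vanishes on $\Z$. Hence $H'(u)\xi=\mathcal H'(c)(\xi|_\Z)$ for all $\xi\in H^1$, that is, $-u_{ss}+\mathcal N(u)=i\delta_\Z u_T$. Therefore
\begin{equation}\label{res}
imu_T=-u_{ss}+\mathcal N(u)+R,\qquad R=i(m-\delta_\Z)u_T .
\end{equation}
We have $(R,u_T)=0$, and \eqref{mass} gives $\|R\|_{H^{-1}}+\|R_T\|_{H^{-1}}\le C\kappa^{1/2}$. The error $z=v-u$ satisfies
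\begin{equation}\label{err}
imz_T=-z_{ss}+\mathcal N(v)-\mathcal N(u)-R .
\end{equation}

Set $\mathcal E=H(v)-H(u)-2(imu_T,z)$. Taylor's formula and \eqref{res} give
\begin{equation}\label{coerc}
\mathcal E=\|z_s\|_{L^2}^2+O(r^2\|z\|_{H^1}^2)-2(R,z).
\end{equation}
Since $H(v)$ and $H(u)$ are constant, $\dot{\mathcal E}=-2(imu_{TT},z)+2(imz_T,u_T)$. We insert \eqref{err} and the time derivative of \eqref{res}. The terms with two space derivatives cancel, and the symmetry of $\mathcal N'(u)$ yields
\[
\dot{\mathcal E}=2\big(\mathcal N(v)-\mathcal N(u)-\mathcal N'(u)z,\,u_T\big)-2(R_T,z).
\]
Equation \eqref{err} also gives
\[
\frac{d}{dT}N(z)=2\big(\mathcal N(v)-\mathcal N(u)-R,\,iz\big).
\]
Both derivatives are bounded by $C(\|z\|_{H^1}^2+\kappa)$. By \eqref{equiv} and \eqref{coerc}, for small $r$ and a large absolute constant $C_2$, the quantity $\mathcal E+N(z)+C_2\kappa$ is comparable to $\|z\|_{H^1}^2+\kappa$. Gronwall's inequality finishes the proof.
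\end{proof}

Passing to the limit in \eqref{bond} gives the classification.

\begin{theorem}\label{th-class}
(i) Let $(V_j,G_j,A_j)$ satisfy $\kappa_j\to0$ and $\Lambda_j\le1$. Along a subsequence,
\[
\beta_j\to\beta,\qquad f_j\rightharpoonup f\ \text{in }L^2(0,1),\qquad f_j^2ds\rightharpoonup\sigma\ \text{as measures on }[0,1],
\]
and the triple $(\beta,f,\sigma)$ is admissible. If $\|c^0\|_{l^2}$ is less than an absolute constant and $v_j(0)=U_j(c^0)$, then $v_j(T)|_\Z\to c(T)$ in $l^2$, locally uniformly in $T$. Here $c$ solves \eqref{bond} for $(\beta,f,\sigma)$ with $c(0)=c^0$.

(ii) Given any admissible triple, any $V_j$ with $\kappa_j\to0$ and any $A_j>0$, there are bounded periodic $G_j$ for which this triple is the limit in (i).
\end{theorem}

\begin{proof}
(i) The subsequence exists by weak compactness, and $\sigma\ge f^2ds$ by lower semicontinuity. We claim that $W_j\to W$ pointwise.

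Suppose that $u_j\rightharpoonup u$ in $H^1(0,1)$. Then $u_j\to u$ uniformly, and $u_j'-f_j|u_j|^2u_j\rightharpoonup u'-f|u|^2u$ in $L^2$. Hence $\liminf h_j(u_j)\ge h(u)$. Applied to the minimizers, this gives $\liminf W_j\ge W$.

For the reverse inequality, let $u=w_{a,b}$ be the minimizer of $h$, and put
\[
u_j=u+(B_j-B)|u|^2u,\qquad B_j=\int_0^sf_j,\qquad B=\int_0^sf .
\]
The difference $B_j-B$ vanishes at $0$ and $1$ and tends to zero uniformly. So $u_j$ has the correct boundary values and converges uniformly to $u$. It lies in the ball of Lemma \ref{lem-cell}, provided that $r_0$ was chosen small enough. Furthermore,
\[
u_j'-f_j|u_j|^2u_j=u'-f|u|^2u+(B_j-B)(|u|^2u)'+f_j\big(|u|^2u-|u_j|^2u_j\big),
\]
and the last two terms tend to zero in $L^2$. Thus $h_j(u_j)\to h(u)$, which proves the claim.

The uniform derivative bounds of Lemma \ref{lem-cell} now imply $W_j\to W$ in $C^2$. The vector fields in \eqref{bond} vanish at $c=0$, so they converge uniformly on a ball of $l^2$, with a common Lipschitz constant. Their flows therefore converge, and Theorem \ref{th-bond} gives the assertion.

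(ii) Choose smooth $\tilde f_j\to f$ in $L^2(0,1)$, and $\zeta_j\in C_c^\infty(0,1)$ with $\zeta_j^2ds\rightharpoonup\sigma-f^2ds$. Put $f_j=\tilde f_j+\sqrt2\,\zeta_j\sin(k_js)$. By the Riemann--Lebesgue lemma, $f_j\rightharpoonup f$ and $f_j^2ds\rightharpoonup\sigma$ if $k_j$ grows fast enough.

Three adjustments leave these limits unchanged. We add a smooth function of $L^2$ norm $o(1)$ to obtain $f_j(1)-f_j(0)=\beta$. We subtract the mean, and we multiply by a factor $1+o(1)$ to obtain $\Lambda_j\le1$. Finally, we extend $g_j=f_j'$ periodically from $(0,1)$ and set $G_j(x)=\mu_j^2g_j(s_j(x))/(A_j^2\rho_j^3(x))$.
\end{proof}

The onsite equation \eqref{CQ} is the case where $f=0$ and $\sigma$ is carried by $\{0,1\}$. If $f=0$ and $\sigma$ has mass in $(0,1)$, the lattice has intersite quintic terms but no intersite cubic terms.

\subsection{Comparison with the generalized DNLS equation}

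For an admissible triple, define
\[
\gamma_k=-\int_0^1f(s)\,\frac{d}{ds}\big[s^k(1-s)^{4-k}\big]\,ds,\qquad k=0,\dots,4,\qquad \chi=-3\sigma([0,1]).
\]
For the triple of a GP equation and $k=1,2,3$, integration by parts gives $\gamma_k=\mu^{-1}A^2\int Gw_0^{4-k}w_1^k\,dx$. These are the overlap integrals of \cite{ABDKK}, with $w_n$ in place of the Wannier functions.

\begin{proposition}\label{prop}
The cubic truncation of \eqref{bond} is equation \eqref{gDNLS} with $b_0=\beta+\gamma_0+\gamma_4$. Moreover,
\begin{equation}\label{Waa}
W(a,a)=\frac\chi3|a|^6+O(|a|^8),
\end{equation}
so that $\chi$ is the quintic coefficient on uniform states, and
\[
-\chi\ge\max\Big(35\gamma_1^2,\ \frac{315}{2}\gamma_2^2,\ 35\gamma_3^2\Big).
\]
If $\gamma_3=-\gamma_1$, as is the case for even $V$ and odd $G$, then $-\chi\ge60\gamma_1^2$. The constant $60$ is sharp.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-cell},
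\[
W(a,b)=|b-a|^2-\frac12\int_0^1f\,(|\ell|^4)'ds+O(|a|^6+|b|^6).
\]
Expanding $|\ell|^4$ in the polynomials $s^k(1-s)^{4-k}$ gives \eqref{gDNLS}. Since $w_{a,a}=a+O(|a|^3)$, discarding the square in $h$ gives the lower bound in \eqref{Waa}. The trial function $a+|a|^2aB$ gives the upper bound.

For $k=1,2,3$, the squared $L^2(0,1)$ norms of $\frac{d}{ds}[s^k(1-s)^{4-k}]$ are $\frac3{35}$, $\frac2{105}$ and $\frac3{35}$. The first inequality follows from the Cauchy--Schwarz inequality and $\|f\|_{L^2}^2\le-\chi/3$. Finally,
\[
\gamma_3-\gamma_1=\int_0^1f\,(1-6s+6s^2)\,ds,\qquad \int_0^1(1-6s+6s^2)^2ds=\frac15 .
\]
This gives $-\chi\ge60\gamma_1^2$, with equality when $f$ is a multiple of $1-6s+6s^2$ and $\sigma=f^2ds$.
\end{proof}

As an example, let $V$ be even and satisfy \eqref{deep}, and take the odd coefficient
\[
G_\epsilon(x)=\frac{\mu^2\sin(2\pi s(x))}{A^2\rho(x)^3}.
\]
Then $g=\sin2\pi s$ for every $\epsilon$, and
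\[
2\gamma_1=\int_0^1s(1-s)(1-2s)\sin(2\pi s)\,ds>0 .
\]
By Theorem \ref{th-bond}, the limit contains at leading order the intersite cubic terms that \cite{ABDKK} proposed for odd $G$. By Proposition \ref{prop}, it also contains quintic terms, which are at least as important whenever $\gamma_1|c_n|^2$ is of order one.

Our last theorem shows that no choice of $V$, $G$ or the amplitude scale removes these terms. It does not assume a bound on $\Lambda$. Its hypothesis is the type of estimate that Theorem \ref{th-onsite} provides for the cubic DNLS equation when $q\to0$.

\begin{theorem}\label{th-nogo}
Let $(V_j,G_j,A_j)$ be any sequence with $\kappa_j\to0$. Let $P:l^2\to l^2$ be a continuous polynomial in $(c,\bar c)$ of degree at most three, with $P(0)=0$. Suppose that there are $r',T_0>0$ and $\tau_j\to0$ such that every solution of \eqref{string} with $\|v_j(0)\|_{H^1}\le r'$ satisfies
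\[
\sup_{0\le T\le T_0}\big\|v_j(T)|_\Z-c(T)\big\|_{l^2}\le\tau_j\|v_j(0)\|_{H^1},
\]
where $i\dot c=P(c)$ and $c(0)=v_j(0)|_\Z$. Then $P(c)_n=-\Delta c_n+b_0|c_n|^2c_n$ for some $b_0\in\R$. In particular, \eqref{gDNLS} is such a limit only if $\gamma_1=\gamma_2=\gamma_3=0$.
\end{theorem}

\begin{proof}
Let $\nu_j=\max(1,\Lambda_j)$. The function $\tilde v_j=\nu_j^{1/2}v_j$ solves \eqref{string} with coefficient $g_j/\nu_j$, to which Theorem \ref{th-class} applies. Pass to a subsequence along which $\nu_j\to\nu\in[1,\infty]$ and the rescaled triples converge to $(\beta,f,\sigma)$. The rescaled fields $\nu_j^{1/2}P(\nu_j^{-1/2}c)$ converge to a polynomial $P_\nu$ of degree at most three, which is linear if $\nu=\infty$.

Take $\tilde v_j(0)=U_j(c^0)$ with $c^0$ small. By the hypothesis, $\tilde v_j|_\Z$ converges to the solution of $i\dot c=P_\nu(c)$. By Theorem \ref{th-class}, it also converges to the solution of \eqref{bond}. The two vector fields therefore agree near $0$, and $\mathcal H$ is a polynomial of degree at most four there. The same is then true of
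\[
\mathcal H(a\mathbf 1_{\{0,1\}})-\mathcal H(a\mathbf 1_{\{0\}})=W(a,a)+\frac\beta2|a|^4 .
\]
By \eqref{Waa}, this forces $\sigma=0$. Hence $f=0$, $W(a,b)=|b-a|^2$, and $P_\nu(c)_n=-\Delta c_n+\beta|c_n|^2c_n$.

If $\nu=\infty$, linearity of $P_\nu$ gives $\beta=0$. But in that case the rescaled triples satisfy $|\beta|+\sigma([0,1])^{1/2}=1$, a contradiction. So $\nu<\infty$, and the claim holds with $b_0=\nu\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDKK} F.Kh. Abdullaev, Yu.V. Bludov, S.V. Dmitriev, P.G. Kevrekidis, and V.V. Konotop, Generalized neighbor-interaction models induced by nonlinear lattices, Phys. Rev. E {\bf 77} (2008), 016604.

\bibitem{AMPSV} S. Arnrich, A. Mielke, M.A. Peletier, G. Savar\'e, and M. Veneroni, Passing to the limit in a Wasserstein gradient flow: from diffusion to reaction, Calc. Var. Partial Differential Equations {\bf 44} (2012), 419--454.

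\bibitem{BP} J. Belmonte-Beitia and D. Pelinovsky, Bifurcation of gap solitons in periodic potentials with a periodic sign-varying nonlinearity coefficient, Appl. Anal. {\bf 89} (2010), 1335--1350; arXiv:0906.2501.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{Caz} T. Cazenave, {\em Semilinear Schr\"odinger Equations}, Courant Lecture Notes {\bf 10}, AMS, 2003.

\bibitem{FS} R. Fukuizumi and A. Sacchetti, Derivation of the Bose--Hubbard model in the multiscale limit, arXiv:1208.5867.

\bibitem{Hel} B. Helffer, {\em Semi-Classical Analysis for the Schr\"odinger Operator and Applications}, Lecture Notes in Math. {\bf 1336}, Springer, 1988.

\bibitem{MT} F. Murat and L. Tartar, $H$-convergence, in {\em Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

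\bibitem{PS} D. Pelinovsky and G. Schneider, Bounds on the tight-binding approximation for the Gross--Pitaevskii equation with a periodic potential, J. Differential Equations {\bf 248} (2010), 837--849.

\bibitem{PSM} D. Pelinovsky, G. Schneider, and R.S. MacKay, Justification of the lattice equation for a nonlinear elliptic problem with a periodic potential, Comm. Math. Phys. {\bf 284} (2008), 803--831.

\bibitem{Sa} A. Sacchetti, Derivation of the tight-binding approximation for time-dependent nonlinear Schr\"odinger equations, arXiv:1902.09143.

\bibitem{SM} H. Sakaguchi and B.A. Malomed, Matter-wave solitons in nonlinear optical lattices, Phys. Rev. E {\bf 72} (2005), 046610.

\bibitem{SS} A.M. Savchuk and A.A. Shkalikov, Sturm--Liouville operators with singular potentials, Math. Notes {\bf 66} (1999), 741--753.

\bibitem{ST} A. Smerzi and A. Trombettoni, Nonlinear tight-binding approximation for Bose--Einstein condensates in a lattice, Phys. Rev. A {\bf 68} (2003), 023613.

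\end{thebibliography}

\end{document}
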